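\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]

\newcommand{\pse}{\mathfrak{pse}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title[Martin's Axiom and pseudoradial products]{Martin's Axiom and products of compact pseudoradial spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudoradial, weakly pseudoradial, sequentially compact, pseudoradial number, Martin's Axiom, approachability ideal}
\subjclass{03E05, 03E50, 54A20, 54A35, 54B10, 54D55}

\begin{document}

\begin{abstract}
Gerlits and Nagy asked whether the product of two compact pseudoradial spaces is pseudoradial. We prove that Martin's Axiom gives a positive answer, whatever the size of the continuum. The conclusion holds for countably many factors, and for $\aleph_1$ factors if CH fails. The proof has two parts: (i) Martin's Axiom implies that $2^{\omega_3}$ is not pseudoradial; (ii) if $2^{\omega_3}$ is not pseudoradial, then a countable product of compact pseudoradial spaces is pseudoradial as soon as it is weakly pseudoradial. Concerning a question of \v Sapirovski\u\i, we also show that under Martin's Axiom $2^{\omega_2}$ is not pseudoradial, provided that $\omega_2$ is not Mahlo in $L$.
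\end{abstract}

\maketitle

\section{Introduction}

All spaces are Hausdorff. A sequence $\langle x_\alpha:\alpha<\kappa\rangle$, where $\kappa$ is an infinite regular cardinal, {\it converges} to $x$ if each neighborhood of $x$ contains a final segment of it. A subset of a space is {\it radially closed} if it contains the limits of all its convergent sequences, of every length. The space is {\it pseudoradial} if its radially closed subsets are closed. It is {\it weakly pseudoradial} if they are $\omega$-closed, that is, if they contain the closures of their countable subsets. Compact pseudoradial spaces are sequentially compact. As in \cite{DJSS}, CSC abbreviates ``compact and sequentially compact''.

\medskip
This paper is about the following problem from \cite{GN}.

\begin{question}[Gerlits and Nagy]\label{q:GN}
Is the product of two compact pseudoradial spaces pseudoradial?
\end{question}

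The known positive results are of two kinds. Those of the first kind restrict the factors. It is enough that one factor be radial (Frol\'\i k and Tironi \cite{FT}) or semiradial (Bella and Gerlits \cite{BG}). Infinite products of special factors were treated by Bella \cite{Be}, Obersnel and Tironi \cite{OT}, and Murtinov\'a \cite{Mu}.

Those of the second kind restrict the universe. Juh\'asz and Szentmikl\'ossy \cite{JS}, extending a theorem that \v Sapirovski\u\i\ proved from CH, showed that all CSC spaces are pseudoradial if $\cont\leq\aleph_2$. The same is true after adding Cohen reals to a model of CH \cite{DJSS}. In these cases Question~\ref{q:GN} has a positive answer because the class of CSC spaces is countably productive. This reasoning is not always available: if the club filter on $\omega_1$ has a base of size $\kappa$, then $2^\kappa$ is not pseudoradial \cite{JS}, although it may be sequentially compact.

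\medskip
The work closest to ours is that of Barriga-Acosta and Dow \cite{BD}, who build on Bella, Dow and Tironi \cite{BDT}. They introduced the {\it pseudoradial number} $\pse$, the least $\kappa$ for which $2^\kappa$ is not pseudoradial. One has $\aleph_1\leq\pse\leq\mathfrak s\leq\cont$, and $\pse=\aleph_1$ if and only if $\mathfrak s=\aleph_1$. They proved that if $\pse\leq\aleph_2$, then a weakly pseudoradial product of two compact pseudoradial spaces is pseudoradial. They also showed that CSC spaces are weakly pseudoradial if $\mathfrak p=\cont$, and in the extensions of a model of GCH$+\square$ by posets with finally property K.

These results answer Question~\ref{q:GN} in those models of Martin's Axiom (MA) in which the club filter on $\omega_1$ has a base of size $\aleph_2$. However, MA does not provide such a base. The least size of a base can be made arbitrarily large \cite{CS}, and it stays large when MA is then forced by a ccc poset. Our main result is that the axiom alone suffices.

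\begin{maintheorem}\label{t:main}
Assume \textup{MA}. Then every product of countably many compact pseudoradial spaces is pseudoradial. If $\cont>\aleph_1$, then so is every product of $\aleph_1$ compact pseudoradial spaces.
\end{maintheorem}

The principal step is a bound on $\pse$ that does not come from the club filter. \v Sapirovski\u\i\ asked whether ZFC proves that $2^{\omega_2}$ is not pseudoradial (see \cite{BD}). In Section~\ref{s:cubes} we obtain the following.

\begin{theorem}\label{t:cubes}
Assume \textup{MA}.
\begin{enumerate}
\item The cube $2^{\omega_3}$ is not pseudoradial.
\item If there is a weak Kurepa tree, or if $\square_{\omega_1}$ holds, then $2^{\omega_2}$ is not pseudoradial. In particular this is so if $\omega_2$ is not Mahlo in $L$.
\end{enumerate}
\end{theorem}

The unconditional bound in (1) is one cardinal too large for the product theorem of \cite{BD}. We close the gap with a property of $\omega_1$-sequences that we call {\it block compactness} (Definition~\ref{d:block}). It follows from pseudoradiality and is preserved by products of $\aleph_1$ compact spaces. The next two theorems, proved in Section~\ref{s:products}, do not use MA.

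\begin{theorem}\label{t:char}
Suppose $\pse\leq\aleph_3$. A compact space is pseudoradial if and only if it is weakly pseudoradial, is block compact, and has no continuous map onto $[0,1]^{\pse}$.
\end{theorem}

\begin{theorem}\label{t:product}
Suppose $\pse\leq\aleph_3$. Let $X$ be a product of $\nu$ compact pseudoradial spaces, where $\nu\leq\aleph_1$ and $\nu<\pse$. If $X$ is weakly pseudoradial, then $X$ is pseudoradial.
\end{theorem}

Together with earlier results, Theorem~\ref{t:cubes}(2) gives a complete description of the compact pseudoradial spaces.

\begin{corollary}\label{c:all}
Assume \textup{MA} and that $\omega_2$ is not Mahlo in $L$. The following are equivalent for a compact space $X$:
\begin{enumerate}
\item $X$ is pseudoradial;
\item $X$ is sequentially compact and does not map onto $[0,1]^{\omega_2}$;
\item all closed separable subspaces of $X$ are pseudoradial.
\end{enumerate}
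Moreover, all CSC spaces are pseudoradial if and only if $\cont\leq\aleph_2$.
\end{corollary}

We do not settle Question~\ref{q:GN} in ZFC. Our proofs use MA only for posets with precaliber $\omega_1$, and they leave two narrower questions open as well.

\begin{question}
Does the conclusion of Main Theorem~\ref{t:main} follow from $\mathfrak p=\cont$?
\end{question}

\begin{question}
Does MA alone imply that $2^{\omega_2}$ is not pseudoradial?
\end{question}

\section{Preliminaries}

\subsection{Topology}

Closed subspaces and continuous images of compact pseudoradial spaces are pseudoradial. Hence no compact pseudoradial space maps onto $[0,1]^{\pse}$.

A family $\{(A^0_i,A^1_i):i\in E\}$ of pairs of disjoint closed sets is {\it dyadic} if $\bigcap_{i\in\dom\tau}A_i^{\tau(i)}\neq\emptyset$ for every finite partial function $\tau$ from $E$ to $2$. For a compact space $X$ and an uncountable cardinal $\theta$ the following are equivalent (see \cite{Ju}): $X$ maps onto $[0,1]^\theta$; a closed subspace of $X$ maps onto $2^\theta$; $X$ has a dyadic family of size $\theta$. In particular, if $X$ does not map onto $[0,1]^\theta$, then none of its closed subspaces does.

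\begin{lemma}\label{l:nomap}
Let $\theta$ be regular and uncountable. A product of fewer than $\theta$ compact spaces, none of which maps onto $[0,1]^\theta$, does not map onto $[0,1]^\theta$.
\end{lemma}

\begin{proof}
For two factors, and hence for finitely many, this is proved in \cite[Section~4]{BD}. Suppose that the full product has a dyadic family of size $\theta$. By compactness, the two members of each pair have disjoint projections to some finite subproduct. There are fewer than $\theta$ finite subproducts, so one of them works for $\theta$ many pairs. The projections of these pairs form a dyadic family in that subproduct, a contradiction.
\end{proof}

The next lemma was observed in \cite{BD}. We give a direct proof.

\begin{lemma}\label{l:weak}
If $\mathfrak p=\cont$, then every CSC space is weakly pseudoradial.
\end{lemma}

\begin{proof}
Let $A$ be radially closed, let $D=\{d_n:n\in\omega\}\subseteq A$, and let $z\in\overline D\setminus D$. Then $z$ is the limit of $\langle d_n:n\in\omega\rangle$ along a free ultrafilter $\{Y_\alpha:\alpha<\cont\}$. For each $\alpha<\cont$ choose an infinite pseudointersection $L_\alpha$ of $\{Y_\beta:\beta\leq\alpha\}$ such that $\langle d_n:n\in L_\alpha\rangle$ converges. Its limit $a_\alpha$ belongs to $A$. If $U$ is a neighborhood of $z$, then $\{n:d_n\in U\}=Y_\beta$ for some $\beta$, and $a_\alpha\in\overline U$ for all $\alpha\geq\beta$. So $\langle a_\alpha:\alpha<\cont\rangle$ converges to $z$, and $z\in A$.
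\end{proof}

\begin{definition}\label{d:block}
For a sequence $\vec x=\langle x_\alpha:\alpha<\omega_1\rangle$ in a compact space $X$ and for $\xi<\omega_1$, put
$$T_\xi(\vec x)=\bigcup_{\beta<\omega_1}\overline{\{x_\alpha:\xi\leq\alpha<\beta\}}.$$
We call $\vec y=\langle y_\xi:\xi<\omega_1\rangle$ a {\it block sequence} of $\vec x$ if $y_\xi\in T_\xi(\vec x)$ for every $\xi$. The space $X$ is {\it block compact} if each $\omega_1$-sequence in $X$ has a convergent block sequence.
\end{definition}

The sets $T_\xi(\vec x)$ are non-empty and $\omega$-closed, and they decrease with $\xi$. So $T_\xi(\vec y)\subseteq T_\xi(\vec x)$ whenever $\vec y$ is a block sequence of $\vec x$, and being a block sequence is a transitive relation. If $\vec x$ converges to $x$, then by regularity each neighborhood of $x$ contains some $T_\xi(\vec x)$. Finally, $f[T_\xi(\vec x)]=T_\xi(f\circ\vec x)$ for every continuous map $f$ between compact spaces.

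\begin{lemma}\label{l:block}
Every compact pseudoradial space is block compact.
\end{lemma}

\begin{proof}
Fix $\vec x$ and write $T_\xi=T_\xi(\vec x)$. If all the $T_\xi$ are closed, they have a common point, and so $\vec x$ has a constant block sequence.

Otherwise, for some $\xi$, a sequence $\langle z_i:i<\kappa\rangle$ in $T_\xi$ converges to a point outside $T_\xi$. Each of the closed sets $K_\beta=\overline{\{x_\alpha:\xi\leq\alpha<\beta\}}$ contains $z_i$ for only boundedly many $i$. As $T_\xi$ is the increasing union of the $K_\beta$ and $\kappa$ is regular, this forces $\kappa=\omega_1$. For every $\zeta<\omega_1$ we have $T_\xi\subseteq K_\zeta\cup T_\zeta$, so there is $i(\zeta)\geq\zeta$ with $z_{i(\zeta)}\in T_\zeta$. Then $\langle z_{i(\zeta)}:\zeta<\omega_1\rangle$ is a convergent block sequence of $\vec x$.
\end{proof}

\begin{lemma}\label{l:blockproduct}
A product of at most $\aleph_1$ block compact spaces is block compact.
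\end{lemma}

\begin{proof}
Adding one-point factors, we may write the product as $\prod_{i<\omega_1}X_i$, with projections $\pi_i$. Let $\vec x^{\,0}$ be an $\omega_1$-sequence in it. We define $\vec x^{\,i}$ for $i<\omega_1$ so that each is a block sequence of all the earlier ones.

Given $\vec x^{\,i}$, take a convergent block sequence of $\pi_i\circ\vec x^{\,i}$. Since $\pi_i[T_\xi(\vec x^{\,i})]=T_\xi(\pi_i\circ\vec x^{\,i})$, it is the projection of a block sequence $\vec x^{\,i+1}$ of $\vec x^{\,i}$. If $i$ is a limit, choose $i_n$ increasing to $i$ and let $x^i_\xi$ be a cluster point of $\langle x^{i_n}_\xi:n\in\omega\rangle$. For $j<i$ the $\omega$-closed set $T_\xi(\vec x^{\,j})$ contains almost all terms of this sequence, so it contains $x^i_\xi$.

Put $y_\xi=x^\xi_\xi$. Then $\vec y$ is a block sequence of $\vec x^{\,0}$, and $\pi_i(y_\xi)\in T_\xi(\pi_i\circ\vec x^{\,i+1})$ whenever $\xi>i$. Thus $\vec y$ converges in every coordinate.
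\end{proof}

\subsection{Posets and Filters}\label{ss:filters}

A subset of a poset is {\it centered} if any finitely many of its members have a common extension. A poset has {\it precaliber $\omega_1$} if each uncountable subset contains an uncountable centered set.

We need two standard consequences of MA (see \cite{Ku}). The first is $\mathfrak p=\cont$. It implies that a product of fewer than $\cont$ sequentially compact spaces is sequentially compact \cite{vD}. The second is that a poset $\mathbb P$ with precaliber $\omega_1$ and size less than $\cont$ is a countable union of centered sets. For this, apply MA to the finite support product of $\omega$ copies of $\mathbb P$ and the dense sets $\{\bar q:\bar q(n)\leq p\text{ for some }n\}$, $p\in\mathbb P$.

The following lemma will be used in both remaining sections. It is a form of the familiar construction of an irresolvable space from a maximal filter of dense sets.

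\begin{lemma}\label{l:filter}
Let $\mathcal S$ be a family of non-empty subsets of a set $N$. Assume that $N\in\mathcal S$, and that $S\cap S'\in\mathcal S$ whenever $S,S'\in\mathcal S$ meet. Then there is a filter $\mathcal D$ on $N$ such that:
\begin{enumerate}
\item[(a)] $S\cap D\neq\emptyset$ for all $S\in\mathcal S$ and $D\in\mathcal D$;
\item[(b)] each function from $N$ to a finite set is constant on $S\cap D$ for some $S\in\mathcal S$ and $D\in\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be maximal among the filters satisfying (a). We claim that for $S\in\mathcal S$ and $Y\subseteq N$ there are $D\in\mathcal D$ and $S'\in\mathcal S$, with $S'\subseteq S$, such that $S'\cap D$ is contained in $Y$ or disjoint from $Y$.

Put $Y'=Y\cup(N\setminus S)$. If $Y'\in\mathcal D$, take $S'=S$ and $D=Y'$. If not, maximality gives $S''\in\mathcal S$ and $D\in\mathcal D$ with $S''\cap D\cap Y'=\emptyset$. Then $\emptyset\neq S''\cap D\subseteq S\setminus Y$, so $S'=S\cap S''$ works.

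Given a function as in (b), apply the claim to its fibers one after another, starting with $S=N$. We obtain a non-empty set $S\cap D$ that is split by no fiber, and therefore lies inside one of them.
\end{proof}

\subsection{Trees}

Let $B$ be a set of functions with domain $\omega_1$. We regard them as branches through the tree of their initial segments. For distinct $b,b'\in B$, let $\Delta(b,b')$ be the least $\alpha$ with $b(\alpha)\neq b'(\alpha)$.

\begin{definition}
The set $B$ is {\it tangled} if there is no $h:B\to\omega_1$ for which the map $b\mapsto b\restriction h(b)$ is one-to-one.
\end{definition}

A tangled set has size at least $\aleph_2$, since otherwise $h$ itself could be one-to-one. We use the definition in the following form.

\begin{lemma}\label{l:twins}
Let $B$ be tangled, let $|C|\leq\aleph_1$, and let $c:B\to C$ and $g:C\to\omega_1$. Then there are distinct $b,b'\in B$ with $c(b)=c(b')$ and $\Delta(b,b')\geq g(c(b))$.
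\end{lemma}

\begin{proof}
Increasing the values of $g$, we may assume that $g$ is one-to-one. There are distinct $b,b'$ with $b\restriction g(c(b))=b'\restriction g(c(b'))$. Comparing domains gives $c(b)=c(b')$.
\end{proof}

A {\it weak Kurepa tree} is a tree of height and size $\omega_1$ with at least $\aleph_2$ cofinal branches. Let $\lambda$ be a successor cardinal. A set $S\subseteq\lambda$ belongs to the {\it approachability ideal} $I[\lambda]$ if there are a club $C\subseteq\lambda$ and a sequence $\langle a_\beta:\beta<\lambda\rangle$ of bounded subsets of $\lambda$ with this property: each $\delta\in S\cap C$ has a cofinal subset of order type $\cf(\delta)$ whose proper initial segments all belong to $\{a_\beta:\beta<\delta\}$.

Shelah \cite[Section~4]{Sh} proved in ZFC that $\{\delta<\kappa^+:\cf(\delta)<\kappa\}\in I[\kappa^+]$ for every regular $\kappa$. It is standard that $\square_{\omega_1}$ implies $\omega_2\in I[\omega_2]$. By Jensen \cite{Je}, $\square_{\omega_1}$ holds if $\omega_2$ is not Mahlo in $L$.

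\begin{lemma}\label{l:tangled}
There is a tangled set of size $\aleph_3$. If there is a weak Kurepa tree, or if $\square_{\omega_1}$ holds, then there is one of size $\aleph_2$.
\end{lemma}

\begin{proof}
Suppose that $I[\lambda]$ contains a stationary set $S$ of ordinals of cofinality $\omega_1$. This is true for $\lambda=\omega_3$ by Shelah's theorem, and for $\lambda=\omega_2$ under $\square_{\omega_1}$. Fix $C$ and $\langle a_\beta:\beta<\lambda\rangle$ as above. For $\delta\in S\cap C$, let $b_\delta:\omega_1\to\delta$ be the increasing enumeration of the cofinal set given by the definition. Put $B=\{b_\delta:\delta\in S\cap C\}$.

Given $h:B\to\omega_1$, choose $\beta(\delta)<\delta$ such that $a_{\beta(\delta)}$ is the range of $b_\delta\restriction h(b_\delta)$. By the pressing down lemma, $\beta(\delta)=\beta(\delta')$ for some $\delta\neq\delta'$. An increasing sequence is determined by its range, so $b_\delta\restriction h(b_\delta)=b_{\delta'}\restriction h(b_{\delta'})$. Hence $B$ is tangled, and $|B|=\lambda$.

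Now let $B$ consist of $\aleph_2$ cofinal branches of a weak Kurepa tree, where $b(\alpha)$ denotes the node of $b$ at level $\alpha$. The sequence $b\restriction h(b)$ is determined by the node $b(h(b))$, and there are only $\aleph_1$ nodes. So $B$ is tangled.
\end{proof}

\section{Cantor Cubes under Martin's Axiom}\label{s:cubes}

Fix a tangled set $B$ for this section. Our aim is an $\omega_1$-sequence in a cube of weight $|B|$ with no convergent block sequence. The idea is as follows. If two coordinates take opposite values at every point of a block, then they also do so on its closure. On the other hand, along a convergent sequence many coordinates settle on the same value by the same time. So we want to be able to make two such coordinates opposite on a later block. The poset below allows this for two branches as long as they have not split. Restricting finite conditions in this way to obtain the chain condition is in the spirit of the $\Delta$-functions of Baumgartner and Shelah \cite{BS}.

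\begin{definition}
A {\it request} is a triple $(\{b,b'\},\gamma,\gamma')$, where $b,b'\in B$ are distinct and $\gamma<\gamma'\leq\Delta(b,b')$. It is {\it active at $\alpha$} if $\gamma\leq\alpha<\gamma'$. For a set $p$ of requests and $\alpha<\omega_1$, let $G_p(\alpha)$ be the graph on $B$ whose edges are the pairs $\{b,b'\}$ from the requests in $p$ that are active at $\alpha$.

The poset $\mathbb P$ consists of the finite sets $p$ of requests such that $G_p(\alpha)$ is bipartite for every $\alpha<\omega_1$. It is ordered by reverse inclusion.
\end{definition}

Each pair of branches occurs in only countably many requests, so $|\mathbb P|\leq|B|$. A subset of a condition is a condition. Hence finitely many conditions have a common extension exactly when their union is a condition. By a {\it coloring} of a graph we mean a function from its vertices to $2$ that gives different values to adjacent vertices.

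\begin{lemma}\label{l:ccc}
The poset $\mathbb P$ has precaliber $\omega_1$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq\mathbb P$ be uncountable. The {\it support} of a condition is the finite set of branches that occur in it. We may assume that the supports of the members of $\mathcal A$ form a $\Delta$-system with root $r$. For $p\in\mathcal A$ and $\alpha<\omega_1$, let $E_p(\alpha)$ be the set of functions from $r$ to $2$ that extend to a coloring of $G_p(\alpha)$. This set is non-empty.

Choose $\gamma^*<\omega_1$ above $\Delta(b,b')$ for all distinct $b,b'\in r$. Adjacent vertices of $G_p(\alpha)$ agree on $[0,\alpha]$, and therefore so do any two vertices in the same component. If $\alpha\geq\gamma^*$, the members of $r$ thus lie in different components. The two colors can be exchanged on each component separately, so $E_p(\alpha)=2^r$ for all $\alpha\geq\gamma^*$.

Since $p$ is finite, $\gamma^*$ is divided into finitely many intervals on each of which $G_p(\alpha)$, and hence $E_p(\alpha)$, is constant. It follows that there are only countably many possibilities for the function $E_p$. Shrink $\mathcal A$ to an uncountable set on which $E_p$ is a fixed function $E$.

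Let $p_0,\dots,p_k\in\mathcal A$ be distinct and let $\alpha<\omega_1$. Pick $e\in E(\alpha)$. For each $i\leq k$, extend $e$ to a coloring of $G_{p_i}(\alpha)$ and restrict this coloring to the support of $p_i$. The supports meet only in $r$, so the union of these restrictions is a function. Any extension of it to $B$ is a coloring of $G_{p_0\cup\dots\cup p_k}(\alpha)$. Thus $p_0\cup\dots\cup p_k\in\mathbb P$, and $\mathcal A$ is centered.
\end{proof}

There are too many potential block sequences to handle each by a dense set. Instead we use countably many centered sets that together cover $\mathbb P$.

\begin{lemma}\label{l:key}
If $\mathbb P$ is a countable union of centered sets, then $2^{B\times\omega}$ is not block compact.
\end{lemma}

\begin{proof}
Write $\mathbb P=\bigcup_{n\in\omega}\mathcal C_n$ with each $\mathcal C_n$ centered, and let $R_n=\bigcup\mathcal C_n$. Every finite subset of $R_n$ is a condition. So the graphs $G_{R_n}(\alpha)$ have no odd cycles and are bipartite. For $\alpha<\omega_1$ choose $x_\alpha\in2^{B\times\omega}$ so that, for every $n$,
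$$b\mapsto x_\alpha(b,n)\ \text{ is a coloring of }\ G_{R_n}(\alpha).$$
Suppose that a block sequence $\vec y$ of $\vec x$ converges to a point $y$. For each $\xi<\omega_1$ fix a countable $\beta(\xi)>\xi$ with
$$y_\xi\in\overline{\{x_\alpha:\xi\leq\alpha<\beta(\xi)\}}.$$

For $p\in\mathbb P$ let $[p]=\{n\in\omega:p\subseteq R_n\}$. These sets are non-empty and $[\emptyset]=\omega$. If $[p]$ meets $[q]$, then $p\cup q\in\mathbb P$ and $[p]\cap[q]=[p\cup q]$. Let $\mathcal D$ be the filter on $\omega$ that Lemma~\ref{l:filter} provides for the family $\{[p]:p\in\mathbb P\}$. For each $b\in B$, clause (b) of that lemma gives $p_b\in\mathbb P$, $D_b\in\mathcal D$ and $\varepsilon_b\in2$ such that
\begin{equation}\label{e:value}
y(b,n)=\varepsilon_b\quad\text{for all }n\in[p_b]\cap D_b.
\end{equation}
Pick $m_b\in[p_b]$. The set $\{b\}\times\omega$ is countable and $\vec y$ converges to $y$. So we can choose $\xi_b<\omega_1$ so large that no request in $p_b$ is active at any $\alpha\geq\xi_b$, and
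\begin{equation}\label{e:time}
y_{\xi_b}(b,n)=y(b,n)\quad\text{for all }n\in\omega.
\end{equation}

Apply Lemma~\ref{l:twins} with $c(b)=(m_b,\varepsilon_b,\xi_b)$ and $g(m,\varepsilon,\xi)=\beta(\xi)$. We get distinct $b,b'\in B$ that have the same triple $(m,\varepsilon,\xi)$ and satisfy $\Delta(b,b')\geq\beta(\xi)$. Thus $(\{b,b'\},\xi,\beta(\xi))$ is a request. Put
$$p=p_b\cup p_{b'}\cup\{(\{b,b'\},\xi,\beta(\xi))\}.$$
For $\alpha<\xi$ the graph $G_p(\alpha)$ is a subgraph of $G_{R_m}(\alpha)$, because $p_b\cup p_{b'}\subseteq R_m$. For $\alpha\geq\xi$ it has at most one edge. Hence $p\in\mathbb P$.

By clause (a) of Lemma~\ref{l:filter} there is $n\in[p]\cap D_b\cap D_{b'}$. Since $n\in[p_b]\cap[p_{b'}]$, equations \eqref{e:value} and \eqref{e:time} give
$$y_\xi(b,n)=\varepsilon=y_\xi(b',n).$$
But the new request belongs to $R_n$. So for $\xi\leq\alpha<\beta(\xi)$ the point $x_\alpha$ lies in the closed set $\{x:x(b,n)\neq x(b',n)\}$. This set then contains $y_\xi$, a contradiction.
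\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cubes}]
By Lemma~\ref{l:tangled} it suffices to show that MA implies $\pse\leq|B|$ for every tangled set $B$. This is clear if $\cont\leq|B|$. If $|B|<\cont$, then $\mathbb P$ is a countable union of centered sets, by Lemma~\ref{l:ccc} and MA. By Lemmas~\ref{l:key} and~\ref{l:block}, the cube $2^{B\times\omega}$ is not pseudoradial.
\end{proof}

\section{Products and the Main Result}\label{s:products}

We now prove Theorems~\ref{t:char} and~\ref{t:product}, and deduce Main Theorem~\ref{t:main}. A {\it $G_{<\theta}$-set} is an intersection of fewer than $\theta$ open sets. The following lemma is essentially due to Bella, Dow and Tironi \cite{BDT}; see also \cite[Section~4]{BD}. Lemma~\ref{l:filter} gives a short proof that applies to all compact spaces.

\begin{lemma}\label{l:net}
Let $\theta\leq\cont$ be regular and uncountable, and let $H$ be a non-empty compact space that does not map onto $[0,1]^\theta$. Then there are a point $z\in H$ and non-empty closed $G_{<\theta}$-sets $H_n$, $n\in\omega$, such that each neighborhood of $z$ contains some $H_n$.
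\end{lemma}

\begin{proof}
Suppose not. We first check the following.

\smallskip
$(*)$ For every countable family $\mathcal H$ of non-empty closed $G_{<\theta}$-sets there are finitely many pairs of disjoint closed $G_\delta$-sets such that each member of $\mathcal H$ meets both sets in one of the pairs.
\smallskip

Indeed, each $z\in H$ has an open neighborhood $U_z$ that contains no member of $\mathcal H$. Take a continuous $f_z:H\to[0,1]$ that is $0$ at $z$ and $1$ outside $U_z$. Finitely many of the sets $\{f_z<1/2\}$ cover $H$, and the corresponding pairs $(\{f_z\leq1/2\},\{f_z=1\})$ are as required.

Since $\theta\leq\cont$, there is a countable dense set $N\subseteq2^\theta$. For a finite partial function $\sigma$ from $\theta$ to $2$, let $N_\sigma=\{d\in N:\sigma\subseteq d\}$. Let $\mathcal D$ be the filter on $N$ that Lemma~\ref{l:filter} provides for the family of all $N_\sigma$.

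For each $d\in N$ we define a decreasing sequence $\langle H^\alpha_d:\alpha<\theta\rangle$ of non-empty closed $G_{<\theta}$-sets. Start with $H^0_d=H$ and take intersections at limits. At stage $\alpha$, use $(*)$ and Lemma~\ref{l:filter}(b) to find disjoint closed $G_\delta$-sets $A^0_\alpha$ and $A^1_\alpha$, a finite function $\sigma_\alpha$, and $D_\alpha\in\mathcal D$, such that $H^\alpha_d$ meets both $A^0_\alpha$ and $A^1_\alpha$ for every $d\in N_{\sigma_\alpha}\cap D_\alpha$. Choose $\iota_\alpha\in\theta\setminus\dom\sigma_\alpha$ different from all $\iota_\beta$ with $\beta<\alpha$, and set
$$H^{\alpha+1}_d=\begin{cases}H^\alpha_d\cap A_\alpha^{d(\iota_\alpha)}&\text{if }d\in N_{\sigma_\alpha}\cap D_\alpha,\\ H^\alpha_d&\text{otherwise.}\end{cases}$$

There is $E\subseteq\theta$ of size $\theta$ such that the sets $\dom\sigma_\alpha\cup\{\iota_\alpha\}$, $\alpha\in E$, form a $\Delta$-system, no $\iota_\alpha$ with $\alpha\in E$ is in the root, and the functions $\sigma_\alpha$, $\alpha\in E$, agree on the root. Let $\tau$ be a finite partial function from $E$ to $2$. Then
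$$\sigma=\bigcup_{\alpha\in\dom\tau}\bigl(\sigma_\alpha\cup\{(\iota_\alpha,\tau(\alpha))\}\bigr)$$
is a function. By Lemma~\ref{l:filter}(a), some $d\in N_\sigma$ belongs to $D_\alpha$ for all $\alpha\in\dom\tau$. For $\beta$ above $\dom\tau$ we have
$$\emptyset\neq H^\beta_d\subseteq\bigcap_{\alpha\in\dom\tau}A_\alpha^{\tau(\alpha)}.$$
So $\{(A^0_\alpha,A^1_\alpha):\alpha\in E\}$ is dyadic, and $H$ maps onto $[0,1]^\theta$. This is a contradiction.
\end{proof}

In the next proof, Case Two follows the ultrafilter argument of \cite[Section~4]{BD}. Case One is the additional case that arises when $\pse=\aleph_3$.

\begin{proof}[Proof of Theorem \ref{t:char}]
A compact pseudoradial space has the three properties, by Lemma~\ref{l:block} and the definition of $\pse$. Conversely, let $X$ be a compact space that has them. Write $\pse=\mu^+$, so that $\aleph_0\leq\mu\leq\aleph_2$. Suppose that $A\subseteq X$ is radially closed but not closed. By weak pseudoradiality, $A$ is $\omega$-closed.

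The subspace $A$ is not compact. Let $\kappa$ be the least size of a family of relatively closed subsets of $A$ that has the finite intersection property and empty intersection. Intersecting the initial segments of such a family, we obtain a decreasing sequence $\langle A_\alpha:\alpha<\kappa\rangle$ of non-empty relatively closed subsets of $A$ with empty intersection. By minimality $\kappa$ is regular. It is uncountable because $A$, being $\omega$-closed in $X$, is countably compact. The compact set
$$H=\bigcap_{\alpha<\kappa}\overline{A_\alpha}$$
is non-empty and disjoint from $A$. We reach a contradiction by finding a sequence in $A$ that converges to a point of $H$.

\medskip\noindent
{\bf Case One.} $\kappa<\mu$.

Then $\kappa=\omega_1$. Choose $x_\alpha\in A_\alpha$ for each $\alpha<\omega_1$, and let $\vec y$ be a convergent block sequence of $\vec x$. Each $A_\xi$ is $\omega$-closed in $X$, so $y_\xi\in T_\xi(\vec x)\subseteq A_\xi$. Hence $\vec y$ lies in $A$ and its limit lies in $H$.

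\medskip\noindent
{\bf Case Two.} $\kappa\geq\mu$.

Apply Lemma~\ref{l:net} to $H$ with $\theta=\pse$, obtaining $z$ and the sets $H_n$. Each $H_n$ is the intersection of at most $\kappa$ relatively open subsets of $H$. By normality there are open sets $U_{n,i}\supseteq H_n$ of $X$, for $i<\kappa$, such that $H_n=H\cap\bigcap_{i<\kappa}\overline{U_{n,i}}$. For $\alpha<\kappa$ put
$$W(\alpha,n)=\overline{A_\alpha}\cap\bigcap_{i<\alpha}\overline{U_{n,i}}.$$
For fixed $n$ these compact sets decrease to $H_n$.

Fix $\alpha$ and $n$. An intersection of finitely many of the sets $U_{n,i}$ is a neighborhood of $H_n\subseteq\overline{A_\alpha}$, so it meets $A_\alpha$. Thus the family $\{A_\alpha\}\cup\{A\cap\overline{U_{n,i}}:i<\alpha\}$ has the finite intersection property. Its size is less than $\kappa$, so we can choose $a(\alpha,n)\in A\cap W(\alpha,n)$.

For an open neighborhood $U$ of $z$, let $N_U=\{n:H_n\subseteq U\}$. These sets are non-empty and $N_U\cap N_V=N_{U\cap V}$, so they all belong to one ultrafilter $u$ on $\omega$. Let $a_\alpha$ be the $u$-limit of $\langle a(\alpha,n):n\in\omega\rangle$. Since $A$ is $\omega$-closed, $a_\alpha\in A$.

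Let $U$ be an open neighborhood of $z$. For each $n\in N_U$, compactness gives $W(\alpha,n)\subseteq U$ for all large $\alpha$. As $\kappa$ is regular and uncountable, a single $\alpha_U<\kappa$ works for all $n\in N_U$. Then $a_\alpha\in\overline U$ for all $\alpha\geq\alpha_U$. So $\langle a_\alpha:\alpha<\kappa\rangle$ converges to $z$.
\end{proof}

If $\pse\leq\aleph_2$, Case One cannot occur and block compactness is not needed. This recovers the characterization in \cite{BD}.

\begin{proof}[Proof of Theorem \ref{t:product}]
The product $X$ is block compact by Lemmas~\ref{l:block} and~\ref{l:blockproduct}. The cardinal $\pse$ is one of $\aleph_1$, $\aleph_2$, $\aleph_3$, and no factor maps onto $[0,1]^{\pse}$. By Lemma~\ref{l:nomap}, $X$ does not either. Now apply Theorem~\ref{t:char}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{t:main}]
Assume MA, and let $X$ be a product of $\nu$ compact pseudoradial spaces, where $\nu\leq\aleph_1$ and $\nu<\cont$. By Theorem~\ref{t:cubes}(1), $\pse\leq\aleph_3$. Also $\nu<\pse$: if $\nu=\aleph_1$, then $\mathfrak s=\cont>\aleph_1$ and so $\pse>\aleph_1$.

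The factors are sequentially compact and $\nu<\mathfrak p=\cont$, so $X$ is CSC. By Lemma~\ref{l:weak} it is weakly pseudoradial, and by Theorem~\ref{t:product} it is pseudoradial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all}]
By Theorem~\ref{t:cubes}(2) we have $\pse\leq\aleph_2$, so (1) implies (2). Assume (2). Then $X$ is weakly pseudoradial by Lemma~\ref{l:weak}. It does not map onto $[0,1]^{\pse}$: this is part of (2) if $\pse=\aleph_2$, and it follows from sequential compactness if $\pse=\mathfrak s=\aleph_1$. The remark after the proof of Theorem~\ref{t:char} now gives (1).

Clearly (1) implies (3). Bella, Dow and Tironi \cite{BDT} proved that (3) implies (1) whenever $2^{\omega_2}$ is not pseudoradial. Finally, if $\cont\leq\aleph_2$, then all CSC spaces are pseudoradial \cite{JS}. If $\cont>\aleph_2$, then $2^{\omega_2}$ is a CSC space that is not pseudoradial.
\end{proof}

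\end{document}
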